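# Averaging of nonconvex Hamilton–Jacobi equations and fully nonlinear elliptic equations over Hamiltonian flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider planar Dirichlet problems with a large Hamiltonian drift. For Hamilton–Jacobi equations, Ishii and Kumagai proved convergence to the maximal solution of a problem on a graph. They assumed a directional convexity and left open whether it is needed. We remove it, and we weaken their assumptions on growth, continuity and the critical point. Two counterexamples show that neither of our two structural hypotheses can be dropped. We then prove averaging for fully nonlinear second-order equations that are elliptic across the level curves, for a nondegenerate saddle. The gluing condition at the node is in general nonlinear.

## 1. Introduction

We study the limit as $\varepsilon\to0+$ of the solutions of
$$
\lambda u-\frac1\varepsilon\, b\cdot Du+F(x,Du,D^2u)=0\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega, \tag{P$^\varepsilon$}
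$$
where $\lambda>0$ and $b=(H_{x_2},-H_{x_1})$. In the first-order case we write $F=G(x,p)$.

The geometric setting is that of [IK, K2]. Let $N\ge2$, $\mathcal I_0=\{0,\dots,N-1\}$ and $\mathcal I_1=\mathcal I_0\setminus\{0\}$. We always assume the following.

* **(H1)** $H\in C^2(\mathbb R^2)$ and $H(x)\to\infty$ as $|x|\to\infty$.
* **(H2)** The critical points of $H$ are the local minima $z_i$, $i\in\mathcal I_1$, and the origin, where $H=0$. The set $D_0=\{H>0\}$ is connected, and $\{H<0\}$ has the components $D_i\ni z_i$. The separatrix $\Gamma=\{H=0\}=\partial D_0$ is the union of the loops $\partial D_i$, $i\in\mathcal I_1$. These meet only at the origin, and each consists of the origin and one homoclinic orbit of $b$.

Fix $h_0>0$ and $h_i\in(H(z_i),0)$, and put $J_0=(0,h_0)$ and $J_i=(h_i,0)$ for $i\in\mathcal I_1$. Define
$$
\Omega_i=\{x\in D_i\mid H(x)\in J_i\},\qquad \Omega=\Gamma\cup\bigcup_{i\in\mathcal I_0}\Omega_i,\qquad c_i(h)=\{x\in\overline\Omega_i\mid H(x)=h\}.
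$$
For $h\ne0$ the curve $c_i(h)$ is a periodic orbit, and the curves $\partial_i\Omega=c_i(h_i)$ make up $\partial\Omega$. Collapsing each $c_i(h)$ to a point gives a graph with edges $J_i$ and one node.

For linear second-order equations, convergence to a problem on this graph was proved by Freidlin and Wentzell [FW], and by Ishii and Souganidis [IS] with PDE methods. Kumagai [K1, K2] treated convex Hamilton–Jacobi equations. The closest work is that of Ishii and Kumagai [IK, Theorem 3.1]. They prove convergence to the maximal viscosity solution on the graph under these hypotheses, in which $m_1,m_2$ are moduli of continuity.

* **(H3)** $\|D^2H(x)\|\le A_1|x|^m$ and $|DH(x)|\ge A_2|x|^n$ near the origin, with $A_2>0$ and $n<m+2$.
* **(G1)** $G$ and $g$ are continuous.
* **(G2)** $|G(x,p)-G(y,p)|\le m_1(|x-y|(1+|p|))$.
* **(G3)** $|G(x,p)-G(x,p')|\le m_2(|p-p'|)$.
* **(G4)** $q\mapsto G(x,qDH(x))$ is convex for $x\notin\Gamma$ near $\Gamma$.
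* **(G5)** $G(x,p)\ge\nu|p|-M$, with $\nu>0$.

They leave open whether (G4) is necessary, and they name the fully nonlinear second-order problem as their real goal. We address both questions.

Theorem 3.1 shows that (G4) is not necessary. It also allows superlinear growth of any order $\sigma$, and for $\sigma\ge2$ it needs nothing of $H$ beyond (H1) and (H2). Convexity is replaced by the observation that, near the node, the effective Hamiltonian at a fixed slope is almost nonincreasing as a function of the period. One might hope that continuity and coercivity of $G$ suffice for every $H$. Theorem 3.2 disproves this in two different ways.

Theorem 3.4 treats second-order equations, including those of Bellman and Isaacs type. The gluing condition is determined by a nonlinear parabolic problem in a layer of width $\sqrt\varepsilon$ around $\Gamma$. The theorem requires a nondegenerate saddle and ellipticity across the level curves. We do not settle the second-order problem without these conditions; in particular, we do not attempt to cover all the degenerate linear operators of [IS].

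Several tools are borrowed. As in [IK], we use half-relaxed limits and Evans's perturbed test functions [E]. The integral estimate of Section 5 adapts an idea of Cardaliaguet, Nolen and Souganidis [CNS] for the G-equation. Linear boundary layer equations along separatrices go back to Childress [C]; see also [NPR, So]. For nonconvex equations on junctions, see [LS].

Sections 2 and 3 contain the assumptions and the results. Section 4 studies the effective Hamiltonians, Section 5 proves Theorem 3.1, and Section 6 gives the counterexamples. Sections 7 and 8 are devoted to second-order equations.

**Notation.** We write $r^\pm=\max\{\pm r,0\}$ and $\Omega(\delta)=\{|H|<\delta\}$. The disc $B_r$ is centered at the origin, $\|X\|$ is the operator norm, and $u^*,u_*$ are the semicontinuous envelopes of $u$. Positive constants $c,C$ may change from line to line and do not depend on $\varepsilon$.

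## 2. The problem (P$^\varepsilon$)

In the first-order case we fix $\sigma\ge1$ and assume the following.

* **(A1)** $G\in C(\overline\Omega\times\mathbb R^2)$, $g\in C(\partial\Omega)$, and $G(x,p)\ge\nu|p|^\sigma-M$ for some $\nu,M>0$.
* **(A2)** For some compact neighborhood $V$ of $\Gamma$, the functions $(x,p)\mapsto t^{-\sigma}G(x,tp)$, $t\ge1$, are equicontinuous on $V\times\overline B_1$.
* **(A3)** $\displaystyle\lim_{r\to0}\ \limsup_{0\ne h\to0}\int_{\{H=h\}\cap B_r}|DH|^{\sigma-1}\,dl=0$.

Note that (A2) implies $|G(x,p)|\le C(1+|p|^\sigma)$ on $V\times\mathbb R^2$.

In the second-order case we assume instead the following.

* **(B1)** $H\in C^4$ and $\det D^2H(0)<0$, so that $N=3$. The functions $F$ and $g$ are continuous, $F(x,p,X)$ is nonincreasing in $X$, and
$$|F(x,p,X)-F(x,p',X')|\le\Lambda(|p-p'|+\|X-X'\|).$$
* **(B2)** For some $\theta>0$, we have $F(x,p,X+e\otimes e)\le F(x,p,X)-\theta|e|^2$ whenever $e$ is parallel to $DH(x)$. For $x$ in a neighborhood of the origin, this holds for all $e$.
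* **(B3)** With $\mathbf n=DH/|DH|$, the following limits exist at each $x\in(\Gamma\setminus\{0\})\cup\partial\Omega$:
$$a_\pm(x)=\lim_{t\to\infty,\ y\to x}\mp t^{-1}F\big(y,0,\pm t\,\mathbf n(y)\otimes\mathbf n(y)\big).$$

The functions $a_\pm$ are then continuous, and $\theta\le a_\pm\le\Lambda$. The conditions on $F$ hold for every uniformly elliptic Isaacs operator
$$\inf_\beta\sup_\alpha\{-\operatorname{tr}(A^{\alpha\beta}(x)X)-c^{\alpha\beta}(x)\cdot p-f^{\alpha\beta}(x)\}$$
with bounded equicontinuous coefficients.

Let $\mathcal S_\varepsilon$ be the set of bounded, possibly discontinuous, viscosity solutions of (P$^\varepsilon$). The boundary condition is understood in the viscosity sense [CIL, Section 7]. Put
$$C_*=\max\{\lambda^{-1}\max|F(\cdot,0,0)|,\ \max|g|\}.$$
The constants $C_*$ and $-C_*$ are a supersolution and a subsolution, so Perron's method gives $\mathcal S_\varepsilon\neq\emptyset$. Testing with constants gives $|u|\le C_*$ for all $u\in\mathcal S_\varepsilon$.

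**Proposition 2.1.** *(i) Conditions (G1), (G2), (G3), (G5) imply (A1) and (A2) with $\sigma=1$.*

*(ii) Condition (A3) holds if $\sigma\ge2$, if (H3) holds, or if $H$ is a polynomial.*

*Proof.* (i) Let $|p|,|p'|\le1$, and let $x,y\in\overline{\Omega(\delta)}$ be so close that the segment joining them lies in $\Omega$. Dividing the segment from $(x,tp)$ to $(y,tp')$ into $\lceil t\rceil$ equal parts gives
$$t^{-1}|G(x,tp)-G(y,tp')|\le2m_1(2|x-y|)+2m_2(|p-p'|).$$

(ii) As in [K2, Lemma 3.4], we use the divergence theorem. Apply it in $\{H<h\}$ to $\zeta|DH|^{\sigma-2}DH$, where $\zeta$ is a cutoff between $B_r$ and $B_{2r}$. This field is bounded, and it is $C^1$ off the origin. The integral in (A3) is therefore at most
$$C\int_{B_{2r}}\big(r^{-1}|DH|^{\sigma-1}+|DH|^{\sigma-2}\|D^2H\|\big)\,dx .$$
This tends to zero if $\sigma\ge2$. It also does under (H3), since $|x|^{m-n}$ is integrable. For a polynomial, Crofton's formula bounds the length of $\{H=h\}\cap B_r$ by $Cr$. ∎

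For example, let $f$ be continuous. Then $G=(|p|^2-1)^2-f(x)$ is admissible with every $H$. The function $G=|p|\big(2+\sin(10\log(1+|p|))\big)-f(x)$ is admissible with $H=x_2^2-x_1^4+x_1^6$, although both (G4) and (H3) fail.

## 3. Main results

For $h\in\bar J_i\setminus\{0\}$, the period of $c_i(h)$ and the time average over it are
$$T_i(h)=\int_{c_i(h)}\frac{dl}{|DH|},\qquad \langle f\rangle_{i,h}=\frac1{T_i(h)}\int_{c_i(h)}\frac{f\,dl}{|DH|}.$$
The effective operators are
$$\overline G_i(h,q)=\langle G(\cdot,qDH)\rangle_{i,h},\qquad \overline F_i(h,q,r)=\langle F(\cdot,qDH,\,qD^2H+rDH\otimes DH)\rangle_{i,h}.$$

For a tuple $u=(u_i)\in\prod_iC(\bar J_i)$ with a common value $u(0)$ at the node, $u\circ H$ denotes the function equal to $u_i\circ H$ on $\overline\Omega_i$. We write $\mathcal S_\varepsilon\to u\circ H$ if
$$\lim_{\varepsilon\to0+}\ \sup_{v\in\mathcal S_\varepsilon}\ \sup_E|v-u\circ H|=0\qquad\text{for every compact }E\subset\Omega .$$

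The first-order limit problem is
$$
\lambda u_i+\overline G_i(h,u_i')=0\ \text{ in }J_i,\qquad u_i(h_i)=g_i:=\min_{\partial_i\Omega}g,\qquad u_0(0)=\dots=u_{N-1}(0). \tag{HJ}
$$
As in [IK], its solutions and subsolutions are tuples in $\prod_iC(\bar J_i)$ with a common value at $0$. The equations and the conditions at $h_i$ are taken in the viscosity sense. A solution is *maximal* if it lies above every other solution.

**Theorem 3.1.** *Assume (A1)–(A3). Then (HJ) has a maximal solution $u$, and $\mathcal S_\varepsilon\to u\circ H$.*

By Proposition 2.1, this contains [IK, Theorem 3.1] with (G4) deleted.

**Theorem 3.2.** *In each of the following classes there is an example in which (HJ) has a maximal solution $u$, but $\mathcal S_\varepsilon$ does not converge to $u\circ H$.*

*(i) $H$ is smooth with a nondegenerate saddle, (A1) and (A3) hold with $\sigma=1$, and $G$ is Lipschitz in $p$ uniformly in $x$.*

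*(ii) (A1) and (A2) hold with $\sigma=1$, and $G=G(p)$ is Lipschitz and independent of $x$.*

Now assume (B1)–(B3). On each of the curves $c_1(0)\setminus\{0\}$, $c_2(0)\setminus\{0\}$ and $\partial_i\Omega$, use the parameter $\tau$ with $d\tau=|DH|\,dl$, increasing along the flow. Put $\Phi(\tau,r)=a_+(\tau)r^+-a_-(\tau)r^-$ and consider
$$-U_\tau-\Phi(\tau,U_{\xi\xi})=0. \tag{3.1}$$

On $c_i(0)\setminus\{0\}$, $i=1,2$, the parameter runs over a bounded interval $(0,\beta_i)$. The *node problem* asks for a pair $(U_1,U_2)$ such that $U_i$ solves (3.1) for the $i$-th loop in $\mathbb R\times(0,\beta_i)$, and
$$U_i(\xi,\beta_i)=U_i(\xi,0)\quad(\xi<0),\qquad U_i(\xi,\beta_i)=U_{3-i}(\xi,0)\quad(\xi>0). \tag{3.2}$$
We require $U_i$ to be continuous on the closed strip except at $(0,\beta_i)$. For $q=(q_0,q_1,q_2)$, let $\ell_i^q(\xi)=q_0\xi^+-q_i\xi^-$. A solution *has slopes $q$* if both $U_i-\ell^q_i$ are bounded.

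**Proposition 3.3.** *(i) For each $(q_1,q_2)$ there is exactly one $q_0=\mathcal K(q_1,q_2)$ such that the node problem has a solution with slopes $q$. There are $\pi_\pm\in[0,1]$ with*
$$\mathcal K(q_1,q_2)=q_2+\pi_+(q_1-q_2)^+-\pi_-(q_1-q_2)^-.$$

*(ii) If $a_+=a_-=a$ on $\Gamma\setminus\{0\}$, then $\pi_\pm=A_1/(A_1+A_2)$, where $A_i=\int_{c_i(0)}a|DH|\,dl$. If $a_+\ge a_-$ and $a_+\not\equiv a_-$ there, then $\pi_+<\pi_-$.*

*(iii) For each $i\in\mathcal I_0$, equation (3.1) has a unique bounded continuous solution on $[0,\infty)\times\partial_i\Omega$ equal to $g$ at $\xi=0$. It converges uniformly to a constant $\bar g_i$ as $\xi\to\infty$.*

**Theorem 3.4.** *Assume (B1)–(B3). The problem*
$$
\begin{cases}
\lambda u_i+\overline F_i(h,u_i',u_i'')=0\ \text{ in }J_i,\qquad u_i(h_i)=\bar g_i\qquad(i=0,1,2),\\
u_0(0)=u_1(0)=u_2(0),\qquad u_0'(0)=\mathcal K\big(u_1'(0),u_2'(0)\big)
\end{cases}\tag{3.3}
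$$
*has a unique solution $u$ with $u_i\in C^1(\bar J_i)\cap C^2(J_i)$, and $\mathcal S_\varepsilon\to u\circ H$.*

By Proposition 3.3(ii), the gluing condition is that of Freidlin and Wentzell when $F$ is linear. It is nonlinear for Pucci's operator, for instance.

## 4. The effective problem in the edges

**Lemma 4.1.** *(i) $T_i$ is continuous on $\bar J_i\setminus\{0\}$ and integrable, and $T_i(h)\to\infty$ as $h\to0$.*

*(ii) Let $\chi$ be continuous and vanish near the origin. As $h\to0$,*
$$\int_{c_i(h)}\frac{\chi f\,dl}{|DH|}\to\int_{c_i(0)}\frac{\chi f\,dl}{|DH|}\qquad\text{and}\qquad\langle f\rangle_{i,h}\to f(0),$$
*uniformly for $f$ in any bounded equicontinuous family. Moreover, $\inf_{h\neq0}\int_{c_i(h)}|DH|^s\,dl>0$ for each $s\geq0$.*

*Proof.* The implicit function theorem and a partition of unity give the continuity of $T_i$, the first limit and the lower bound. The coarea formula gives $\int_{J_i}T_i=|\Omega_i|$. A homoclinic orbit takes infinite time, so the first limit implies $T_i(h)\to\infty$. It also shows that the time spent outside any $B_r$ stays bounded, which yields the second limit. ∎

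Under (A1) it follows that
$$\overline G_i(h,q)\ge \frac{c|q|^\sigma}{T_i(h)}-M. \tag{4.1}$$
Hence a bounded upper semicontinuous subsolution $w_i$ in $J_i$ is Lipschitz away from $0$, and $|w_i'|\le CT_i$ a.e. Every subsolution of (HJ) satisfies $w_i(h_i)\le g_i$, as one sees by testing with $k|h-h_i|$ for large $k$.

The next lemma takes the place of convexity. Its first inequality extends [K2, Lemma 3.6].

**Lemma 4.2.** *Assume (A1)–(A3), and let $K>0$ and $\eta\in(0,1)$. There is $\delta>0$ with the following property. If $h,k\in J_i\cap(-\delta,\delta)$, $T_i(k)\le(1+\eta)T_i(h)$ and $\overline G_i(k,q)\le K$, then*
$$G(0,0)\le\overline G_i(k,q)+3\eta,\qquad \overline G_i(h,q)\le\overline G_i(k,q)+(K+|G(0,0)|+9)\eta .$$

*Proof.* We omit the index $i$. By (4.1), $|q|^\sigma\le C_1T(s)$ for $s=h,k$, where $C_1$ does not depend on $\eta$. Continuity and the growth bound give
$$|G(x,p)-G(0,0)|\le\eta+C_\eta|p|^\sigma\qquad\text{for $x$ near the origin and all }p.$$
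Choose $r$ so small that this holds in $B_r$ and, by (A3), that $C_1C_\eta\int_{c(s)\cap B_r}|DH|^{\sigma-1}dl\le\eta$ for all small $|s|$.

Let $\chi$ be continuous, with $0\le\chi\le1$, $\chi=0$ near the origin and $\chi=1$ outside $B_r$. Put
$$E(s)=\overline G(s,q)-G(0,0),\qquad P(s)=\int_{c(s)}\chi\,\frac{G(x,qDH)-G(0,0)}{|DH|}\,dl .$$
By the choice of $r$,
$$|E(s)-P(s)/T(s)|\le2\eta\qquad(s=h,k).$$

Since $G\ge-M$, we have $P(k)\ge-C_r$. By (A2), the functions $x\mapsto(1+|q|)^{-\sigma}G(x,qDH(x))$, $q\in\mathbb R$, are bounded and equicontinuous on $V$. Lemma 4.1 therefore gives $|P(h)-P(k)|\le o(1)(1+|q|)^\sigma$ as $\delta\to0$. Thus, for small $\delta$,
$$P(k)/T(k)\ge-\eta,\qquad |P(h)-P(k)|/T(h)\le\eta .$$
We conclude that $E(k)\ge-3\eta$ and
$$E(h)\le3\eta+(1+\eta)\big(P(k)/T(k)\big)^+\le3\eta+(1+\eta)(E(k)+3\eta).$$
Both claims follow. ∎

**Lemma 4.3.** *Assume (A1)–(A3). Every subsolution $w$ of (HJ) is a uniform limit of subsolutions $z$ that are constant near the node and satisfy $\lambda z(0)+G(0,0)\le0$.*

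*Proof.* We work on $J_0$ and omit the index; the other edges are treated in the same way. Fix $\eta\in(0,1)$, and take $\delta$ from Lemma 4.2 with $K=1+\lambda\max|w|$.

Let $k_0$ minimize $T$ over $(0,\delta/2]$. Choose $k<k_0$ at which $w$ is differentiable and $T(k)\le(1+\eta)T(k_0)$, and put $q=w'(k)$. Then $\overline G(k,q)\le-\lambda w(k)$, and $T(k)\le(1+\eta)T(h)$ for all $h\in(0,k]$. By (4.1),
$$k|q|\le k+CkT(k)\le\delta+C\int_0^\delta T .$$
Taking $\delta$ small from the start, we may assume that $k|q|\le\eta$ and that $w$ oscillates by at most $\eta$ on $[0,k]$.

By Lemma 4.1(ii), there is $k'\in(0,k)$ such that $\overline G(h,p)\le G(0,0)+\eta$ whenever $0<h\le k'$ and $|p|\le|q|$. Define $\tilde w=w$ on $[k,h_0]$. On $[0,k]$, let $\tilde w$ be a $C^1$ function with
$$\tilde w(k)=w(k),\qquad \tilde w'=q\ \text{ on }[k',k],\qquad|\tilde w'|\le|q|,\qquad \tilde w'=0\ \text{ near }0 .$$
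Then $\tilde w$ is differentiable at $k$, and $|\tilde w-w|\le2\eta$.

The two inequalities of Lemma 4.2 give $\overline G(h,\tilde w'(h))\le\overline G(k,q)+C\eta$ on $(0,k]$. Hence $\lambda\tilde w+\overline G(h,\tilde w')\le C\eta$ in $J_0$ in the viscosity sense. The first inequality also gives $\lambda\tilde w(0)+G(0,0)\le C\eta$. Here $C$ is independent of $\eta$.

Finally, subtract from each $\tilde w_i$ a positive constant of order $\eta$, chosen so that these errors are absorbed and the values at the node agree. ∎

## 5. Proof of Theorem 3.1

Let $v^+$ and $v^-$ be the upper and lower half-relaxed limits of $\mathcal S_\varepsilon$ on $\overline\Omega$. Thus
$$v^+(x)=\lim_{r\to0+}\sup\{u(y)\mid u\in\mathcal S_\varepsilon,\ \varepsilon<r,\ y\in\overline\Omega,\ |y-x|<r\},$$
and $v^-$ is defined with the infimum. For $h\in\bar J_i$, put $v_i^+(h)=\max_{c_i(h)}v^+$ and $v_i^-(h)=\min_{c_i(h)}v^-$. These functions are upper and lower semicontinuous, respectively. The proof rests on three propositions.

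**Proposition 5.1.** *Assume (A1), or (B1).*

*(i) The functions $v_i^+$ and $v_i^-$ are a subsolution and a supersolution of $\lambda v+\overline F_i(h,v',v'')=0$ in $J_i$, where $\overline F_i=\overline G_i$ under (A1).*

*(ii) Under (A1), $v_i^-$ satisfies the supersolution condition of (HJ) at $h_i$.*

*(iii) Under (A1), if $v^-\ge\min_\Gamma v^-$ near $\Gamma$, then $\lambda\min_\Gamma v^-+G(0,0)\ge0$.*

**Proposition 5.2.** *Under (A1), the functions $v_i^+|_{J_i}$ extend continuously to a subsolution of (HJ) whose value at the node is $\max_\Gamma v^+$.*

**Proposition 5.3.** *Under (A1)–(A3), every subsolution $w$ of (HJ) satisfies $w_i\le v_i^-$ on $\bar J_i$.*

*Proof of Theorem 3.1.* Let $u$ be the subsolution of Proposition 5.2. By Proposition 5.3, $v^+\le u\circ H\le v^-$ in $\Omega$. So equality holds, and $\mathcal S_\varepsilon\to u\circ H$. Lower semicontinuity gives $v_i^-(h_i)\le u_i(h_i)$, and hence $v_i^-=u_i$ on $\bar J_i$. Now $u$ is a solution by Proposition 5.1, and it is maximal by Proposition 5.3. ∎

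*Proof of Proposition 5.1.* Let $\gamma(t,x)$ be the flow of $b$. For smooth $f$ and $t_0>0$, set
$$\psi(x)=-\int_0^{t_0}\Big(1-\frac t{t_0}\Big)f(\gamma(t,x))\,dt,\qquad\text{so that}\qquad -b\cdot D\psi+f=\frac1{t_0}\int_0^{t_0}f(\gamma(t,x))\,dt .$$
The function $\psi$ is $C^1$, and it is $C^2$ under (B1). On $c_i(h)$, the right side equals $\langle f\rangle_{i,h}$ when $t_0=T_i(h)$. On $\Gamma$, it tends uniformly to $f(0)$ as $t_0\to\infty$, because orbits in $\Gamma$ spend a bounded time outside each $B_r$.

By approximation, for every continuous $f$ and $\eta>0$ there is therefore $\psi$ with
$$|-b\cdot D\psi+f-\bar f|\le\eta\quad\text{on }E. \tag{5.1}$$
Here either $E=c_i(h)$ and $\bar f=\langle f\rangle_{i,h}$, or $E=\Gamma$ and $\bar f=f(0)$.

Suppose that $v_i^--\phi$ has a strict local minimum at $h\in J_i$. Take $E=c_i(h)$ and $f=F(\cdot,qDH,qD^2H+rDH\otimes DH)$, with $q=\phi'(h)$ and $r=\phi''(h)$. There are $\varepsilon_k\to0$, $u_k\in\mathcal S_{\varepsilon_k}$ and local minimum points $x_k\to\hat x\in E$ of
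$$(u_k)_*-\phi(H)-\varepsilon_k\psi,$$
with $(u_k)_*(x_k)\to\min_Ev^-$. Since $b\cdot DH=0$, the viscosity inequalities give in the limit
$$\lambda\min_Ev^--b\cdot D\psi(\hat x)+f(\hat x)\ge0.$$
By (5.1), $\lambda\min_Ev^-+\bar f\ge-\eta$. This proves (i) for $v_i^-$, and the proof for $v_i^+$ is symmetric.

If $h=h_i$ and $v_i^-(h_i)<g_i$, then $(u_k)_*(x_k)<g_i$ for large $k$. The differential inequality then holds at $x_k$ even when $x_k\in\partial\Omega$, and (ii) follows. For (iii), use the same argument with $E=\Gamma$, $\phi(h)=-h^2$ and $f=G(\cdot,0)$. ∎

*Proof of Proposition 5.2.* Fix $\varepsilon$ and $u\in\mathcal S_\varepsilon$.

*Step 1.* We recall from [IK, Lemma 6.2] the proof that $u^*\le g$ on $\partial\Omega$. For $y\in\partial_i\Omega$, maximize $u^*(x)-\alpha|x-y|^2-\beta|H(x)-h_i|$ over $\overline\Omega_i$. For large $\alpha$, the maximum point $\hat x$ is near $y$. If $\beta$ is large in terms of $\alpha$ and $\varepsilon$, then coercivity and $b\cdot DH=0$ exclude the differential inequality at $\hat x$. Hence $\hat x\in\partial\Omega$ and $u^*(y)\le u^*(\hat x)\le g(\hat x)$. Let $\alpha\to\infty$.

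*Step 2.* By (A1), $u^*$ is a subsolution of $-\varepsilon^{-1}b\cdot Du+\nu|Du|\le C$. Take sup-convolutions and then mollify, using the Lipschitz continuity of $b$ and the convexity of this inequality. Near any compact subset of $\Omega$, we obtain smooth functions $w_n$ such that
$$-\varepsilon^{-1}b\cdot Dw_n+\tfrac\nu2|Dw_n|\le C, \tag{5.2}$$
and $\max_Ew_n\to\max_Eu^*$ for every compact $E$ in that subset. Write $w=w_n$.

Integrating (5.2) along a periodic orbit gives
$$\operatorname{osc}_{c_i(h)}w\le C\varepsilon T_i(h). \tag{5.3}$$
If $O\Subset\Omega$ is bounded by periodic orbits, then $\int_Ob\cdot D(w-t)^+dx=0$ for every $t$. Thus
$$\int_{O\cap\{w>t\}}|Dw|\,dx\le C\mu(t),\qquad \mu(t):=|O\cap\{w>t\}|. \tag{5.4}$$

For $t\ge t_0:=\max_{\partial O}w$, put $I(t)=\int_O(w-t)^+dx$. The Sobolev inequality $\|f\|_{L^2}\le C\|Df\|_{L^1}$ in $\mathbb R^2$ and (5.4) give $I\le C\mu^{3/2}$. Since $I'=-\mu$, we have $(I^{1/3})'\le-c$ as long as $I>0$. Consequently
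$$\max_{\overline O}w\le\max_{\partial O}w+C|O|^{1/2}. \tag{5.5}$$

Estimate (5.4) also gives $\int_O|Dw|\le C|O|$. Fix a rectangular chart $(H,s)$ at a regular point of $H$. Suppose that two boundary orbits $c,c'$ of $O$, with periods $T,T'$, are joined within $O$ by the segments $s=\text{const}$ of the chart. By Fubini's theorem, $w$ varies by at most $C|O|$ along one of these segments. Together with (5.3), this gives
$$\big|\max_cw-\max_{c'}w\big|\le C|O|+C\varepsilon(T+T'). \tag{5.6}$$
Here $C$ depends on the chart but not on $O$. Letting $n\to\infty$, we obtain (5.3), (5.5) and (5.6) for $u^*$.

*Step 3.* Let $h\in J_i$ be near $h_i$, and let $x'\in\Omega_i$ have its level between $h$ and $h_i$. Apply (5.3) and (5.6) to the annulus between $c_i(h)$ and the orbit of $x'$. We get
$$\max_{c_i(h)}u^*\le u^*(x')+C|h-h_i|+C\varepsilon.$$
Let $x'$ tend to a minimum point of $g$ on $\partial_i\Omega$, and use Step 1. It follows that $v_i^+(h)\le g_i+C|h-h_i|$.

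Next take $O=\Omega(\delta)$, with one chart on each loop of $\Gamma$. By (5.6), the maxima of $u^*$ over the $N$ components of $\partial O$ differ by at most $C|O|+C_\delta\varepsilon$. Using (5.5) and letting $\varepsilon\to0$, we obtain
$$\max_\Gamma v^+\le v_i^+(h)+C|\Omega(\delta)|^{1/2}\qquad\text{for all } i\in\mathcal I_0\text{ and }h\in J_i\text{ with }|h|=\delta .$$
Since $|\Omega(\delta)|\to0$ and $v^+$ is upper semicontinuous, $v_i^+(h)\to\max_\Gamma v^+$ as $h\to0$. Proposition 5.1(i) and the Lipschitz bound after (4.1) complete the proof. ∎

*Proof of Proposition 5.3.* By Lemma 4.3, we may assume that $w$ is constant near the node and that $\lambda w(0)+G(0,0)\le0$. In particular, $w$ is Lipschitz. Suppose that $\mu:=\max_{i,h}(w_i-v_i^-)(h)>0$.

If the maximum is attained at $h=0$, then $v^-\ge w(0)-\mu=\min_\Gamma v^-$ near $\Gamma$. Proposition 5.1(iii) gives $\lambda(w(0)-\mu)+G(0,0)\ge0$, a contradiction.

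Otherwise it is attained at some $\hat h\ne0$, say on the edge $i=0$. For small $\rho>0$, maximize
$$w_0(h)-v_0^-(k)-\rho^{-2}(h-k+\rho)^2-(k-\hat h)^2$$
over $h,k$ in a compact neighborhood of $\hat h$ in $(0,h_0]$. The value at $(\hat h-\rho,\hat h)$ is at least $\mu-C\rho$. So at a maximum point $|h-k|\le C\rho$, and then both penalty terms are $O(\rho)$. Hence $h<k$, $k\to\hat h$ and $v_0^-(k)\to v_0^-(\hat h)$ as $\rho\to0$.

If $\hat h=h_0$, then $v_0^-(k)<g_0$ for small $\rho$, because $w_0(h_0)\le g_0$. In every case both differential inequalities apply:
$$\lambda w_0(h)+\overline G_0(h,p)\le0\le\lambda v_0^-(k)+\overline G_0\big(k,p-2(k-\hat h)\big),\qquad p=2\rho^{-2}(h-k+\rho).$$
The slope $p$ is bounded by the Lipschitz constant of $w_0$. Letting $\rho\to0$ gives $\lambda\mu\le0$, a contradiction. ∎

## 6. Two counterexamples

Let $H^0$ be a smooth function that satisfies (H1) and (H2) with $N=3$ and equals $x_1x_2$ near the origin. It can be obtained from a double well by a diffeomorphism. We take $\lambda=1$ and write $L_i(h)$ for the length of $c_i(h)$.

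*Proof of Theorem 3.2(i).* Take $H=H^0$ and $|h_i|<1/2$. There is $c_0>0$ such that $T_i/L_i\ge3c_0\log(1/|h|)$ on each $J_i$. Define
$$u_i(h)=1-\exp\Big|\int_0^h\frac{T_i}{L_i}\Big|,\qquad g=u_i(h_i)\ \text{ on }\partial_i\Omega,\qquad\phi(h)=c_0\int_0^{|h|}\log\frac1t\,dt .$$
Then $u_i\le-3\phi$ and $u(0)=0$.

Fix $r\le1/2$ such that $H=x_1x_2$ in $B_{2r}$. Let $\chi$ be continuous, with $0\le\chi\le1$, $\chi=0$ near the origin and $\chi=1$ outside $B_r$. Put $s(x)=c_0|DH(x)|\log(1/|H(x)|)$, with $s=\infty$ on $\Gamma\setminus\{0\}$. For a large constant $A$, set
$$G(x,p)=|p|-1+A\chi(x)\min\{|p|,(2s(x)-|p|)^+\}.$$
This function is continuous, Lipschitz in $p$, and at least $|p|-1$.

The last term vanishes at $p=u_i'(H)DH$, since there $|p|\ge3s$. Hence $u$ solves (HJ). Any subsolution $w$ satisfies $w_i+|w_i'|L_i/T_i\le1$ a.e. and $w_i(h_i)\le u_i(h_i)$, so $w\le u$ by Gronwall's inequality. Thus $u$ is maximal, and Proposition 5.2 gives $v_i^+\le u_i$ in $J_i$.

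Let $\zeta\geq0$ be a smooth cutoff supported in $B_{2r}$ and equal to $1$ on $B_r$. Put $\kappa=C_*+2$, which does not depend on $A$, and
$$W=-\phi(H)-\kappa\varepsilon\zeta\log(\varepsilon+|x_1|),\qquad\varepsilon<1.$$
We claim that, for large $A$ and small $\delta$, the function $v^*-W$ has no local maximum point $x\in\Omega(\delta)$ for any $v\in\mathcal S_\varepsilon$. There are four cases.

* If $x\in B_r\setminus\Gamma$, then $b=(x_1,-x_2)$, and the two terms of $W_{x_1}$ have the same sign. Hence
$$-\varepsilon^{-1}b\cdot DW+|DW|\ge\frac{\kappa|x_1|+\kappa\varepsilon}{\varepsilon+|x_1|}=\kappa,$$
which contradicts the subsolution inequality.
* If $x\notin B_r\cup\Gamma$, then $|\varepsilon^{-1}b\cdot DW|\le C\log(1/|H|)$ and $\big||DW|-s\big|\le C$, with $C$ independent of $A$. So $G(x,DW)\ge-1+A(c\log(1/|H|)-C)$. This is a contradiction if we take $A$ large and then $\delta$ small.
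* If $x\in\Gamma\setminus\{0\}$, then for every $k$ the function $kH-\kappa\varepsilon\zeta\log(\varepsilon\pm x_1)$, with the appropriate sign, touches $W$ from above at $x$. A large $k$ contradicts coercivity.
* If $x=0$, the same test function with $k=0$ gives $v^*(0)+\kappa-1\le0$, which is false.

So $v^*-W$ attains its maximum over $\overline{\Omega(\delta)}$ on the boundary. Letting $\varepsilon\to0$, we obtain
$$\max_\Gamma v^+\le-3\phi(\delta)+\phi(\delta)<0=u(0).\qquad∎$$

*Proof of Theorem 3.2(ii).* In polar coordinates, let $H(re^{\mathrm i\vartheta})=H^0(r^4e^{\mathrm i\omega})$, where $\omega=\vartheta+r^{-2}$. This change of variables is a homeomorphism of the plane and a diffeomorphism off the origin. Near the origin $H=\frac12r^8\sin2\omega$, so $DH=O(r^5)$ and $D^2H=O(r^2)$. Thus (H1) and (H2) hold.

Put $r_h=(2|h|)^{1/8}$. On the part of $c_i(h)$ near the origin we have $r\ge r_h$ and
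$$|\cos2\omega|=\big(1-(r_h/r)^{16}\big)^{1/2},\qquad|\dot r|=r^7|\cos2\omega|,\qquad H_r=4r^7\sin2\omega-2r^5\cos2\omega .$$
This part consists of two or four arcs on which $r$ is monotone. Integration gives, for small $|h|$,
$$cr_h^{-6}\le T_i(h)\le Cr_h^{-6},\qquad L_i(h)\le Cr_h^{-1}.$$
Moreover, the orbit spends time at least $cr_h^{-6}$ in $\{2r_h\le r\le3r_h\}$, and there $|DH|\ge r_h^5$. For $|q|=|h|^{-5/8}$, it follows that
$$\langle|qDH|\rangle_{i,h}\le C_1,\qquad\langle\min\{|qDH|,1\}\rangle_{i,h}\ge c_1>0 .$$

Take
$$G(p)=\frac{c_1}{2C_1}|p|-\min\{|p|,1\},\qquad g=0,\qquad|h_i|=\delta .$$
Then $C_*=0$, so $\mathcal S_\varepsilon=\{0\}$ for all $\varepsilon$. On the other hand, $\overline G_i(h,\pm|h|^{-5/8})\le-c_1/2$. For small $\delta$, the functions $w_i=\frac83(\delta^{3/8}-|h|^{3/8})$ therefore form a subsolution of (HJ).

By (4.1), the nonnegative subsolutions are uniformly bounded and equicontinuous, and they vanish at the points $h_i$. By Perron's method their supremum $u$ is a solution. It is maximal, since the positive part of a subsolution is again a subsolution. Finally, $u\circ H\ge w\circ H>0$ in $\Omega$. ∎

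## 7. The cell problems

From now on we assume (B1)–(B3). Put $\mathcal M(r)=\Lambda r^+-\theta r^-$. We use the following standard facts about the backward uniformly parabolic equation (3.1).

* The difference $Z$ of a subsolution and a supersolution satisfies
$$-Z_\tau-\mathcal M(Z_{\xi\xi})\le0. \tag{7.1}$$
Comparison holds for functions of at most linear growth. Uniformly continuous data at $\tau=\beta$ give a unique uniformly continuous solution on $\mathbb R\times[0,\beta]$. See [CIL, Sections 4 and 8].
* Locally bounded solutions satisfy interior Hölder estimates with constants depending only on $\theta$ and $\Lambda$. They hold up to $\tau=0$. See [W].
* Suppose $Z\le m$ satisfies (7.1) in $\mathbb R\times(0,\beta)$, and its upper semicontinuous extension equals $m$ at $(\xi_0,\tau_0)$, where $0\le\tau_0<\beta$. Then $Z=m$ for $\tau_0<\tau<\beta$. This is the strong maximum principle; see [D].

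A *subsolution of the node problem* is a pair of upper semicontinuous functions $U_i:\mathbb R\times[0,\beta_i]\to[-\infty,\infty)$ with three properties. Each $U_i$ is a subsolution of (3.1) in the open strip, it equals its upper limit from inside at $\tau=0$, and (3.2) holds with $\le$. Nothing is required at $(0,\beta_i)$.

**Lemma 7.1.** *Let $Z$ be bounded above and be a subsolution of the node problem with $\Phi$ replaced by $\mathcal M$. Put $m=\sup_{i,\xi}Z_i(\xi,0)$. Then $Z_i\le m$ for $\tau<\beta_i$. If $m$ is finite and is attained at a point with $\tau<\beta_i$, then both $Z_i$ equal $m$ for $\tau<\beta_i$.*

*Proof.* Let $E(\xi,t)=t^{-\alpha}\exp(-\xi^2/(4\Lambda t))$, with $\alpha=\theta/(2\Lambda)$. For $a\in[\theta,\Lambda]$,
$$E_t-aE_{\xi\xi}=\Big[\frac{a-\theta}{2\Lambda t}+\frac{(\Lambda-a)\xi^2}{4\Lambda^2t^2}\Big]E\ge0 .$$
Let $m'\ge m$ be real. By (3.2), $Z_i(\xi,\beta_i)\le m'$ for $\xi\ne0$. Comparison gives
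$$Z_i\le m'+(\sup Z-m')^+\rho^\alpha E(\xi,\beta_i-\tau+\rho)\qquad\text{for every }\rho>0.$$
Letting $\rho\to0$ proves the first claim.

If $m$ is attained in the $i$-th strip, the strong maximum principle and upper semicontinuity give $Z_i(\cdot,\beta_i)\ge m$. By (3.2), both $Z_1(\cdot,0)$ and $Z_2(\cdot,0)$ attain $m$. A second application of the strong maximum principle finishes the proof. ∎

**Lemma 7.2.** *For each $(q_1,q_2)$ there is $q_0$ between $q_1$ and $q_2$ such that the node problem has a solution with slopes $q$.*

*Proof.* Let $\rho\in(0,1)$. Take a continuous $\chi:\mathbb R\to[0,1]$ that equals $0$ for $\xi\le\rho-1$ and $1$ for $\xi\ge1-\rho$. Given bounded uniformly continuous $f=(f_1,f_2)$, solve (3.1) in the two strips with
$$U_i(\cdot,\beta_i)=\ell_i^q+\rho\big((1-\chi)f_i+\chi f_{3-i}\big).$$
The map $f\mapsto(U_i(\cdot,0)-\ell_i^q)_{i=1,2}$ is an order-preserving contraction in the supremum norm. Comparison with smooth approximations of $\ell_i^q$ and $\ell_i^{q-q'}$ shows that it is well defined and Lipschitz in $q$. So its fixed point $f$ depends continuously on $q_0$.

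If $q_0=\max\{q_1,q_2\}$, the functions $\ell_i^q$ are convex, hence subsolutions, and $f\ge0$. Likewise $f\le0$ if $q_0=\min\{q_1,q_2\}$. We can therefore choose $q_0=q_0(\rho)$ between $q_1$ and $q_2$ so that the corresponding solution $U^\rho$ satisfies $U_1^\rho(0,0)=0$.

Let $M_\rho=\sup_{i,\xi,\tau}|U_i^\rho-\ell_i^q|$. In $\{\xi>1\}$ and in $\{\xi<-1\}$, the functions $U^\rho_i-\ell_i^q$ solve (3.1) and satisfy (3.2) with the extra factor $\rho<1$. By the maximum principle, $M_\rho$ equals the supremum over $|\xi|\le1$.

Let $\rho\to1$. By the Hölder estimates, a subsequence of $U^\rho/\max\{M_\rho,1\}$ converges locally uniformly on $\mathbb R\times[0,\beta_i)$ to some $V$. The data at $\tau=\beta_i$ then converge locally uniformly in $\xi\ne0$. The usual barriers at $\tau=\beta_i$ give two further facts. First, the convergence is locally uniform away from $(0,\beta_i)$, so $V$ solves the node problem. Second, all limiting values at $(0,\beta_i)$ lie between $V_1(0,0)$ and $V_2(0,0)$.

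Suppose that $M_\rho\to\infty$ along the subsequence. Then $|V|\le1$. By the two facts above and (3.2), $|V|=1$ at some point with $\tau<\beta_i$. Lemma 7.1, applied to $V$ or $-V$, makes $V$ identically $1$ or $-1$. This contradicts $V_1(0,0)=0$.

Hence $M_\rho$ is bounded along a further subsequence, and a limit of $U^\rho$ is the required solution. ∎

For the moment, let $\mathcal K(q_1,q_2)$ denote any $q_0$ for which a solution exists.

**Lemma 7.3.** *Let $U$ be a subsolution of the node problem with $U_i\le\ell_i^q+C$. Suppose that $U_i$ is finite at some point with $\tau<\beta_i$, for some $i$. Then $q_0\ge\mathcal K(q_1,q_2)$.*

*Proof.* Otherwise choose $0<t<\mathcal K(q_1,q_2)-q_0$. Let $V$ be a solution with slopes $(\mathcal K(q_1,q_2),q_1,q_2)$. Lemma 7.1 applies to $Z_i=U_i-(V_i)_*+t\xi$, and $Z_i\le C-c|\xi|$. By the first part of that lemma, $m$ is finite, so it is attained. By the second part, $Z$ is constant. This contradicts $Z_i\le C-c|\xi|$. ∎

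*Proof of Proposition 3.3.* (i) Lemma 7.2 gives existence. Lemma 7.3, applied to solutions, gives uniqueness. Adding $t\xi$ to a solution, or multiplying it by $t>0$, gives another solution. Therefore $\mathcal K$ commutes with the addition of constants and is positively homogeneous. The formula follows with $\pi_+=\mathcal K(1,0)$ and $\pi_-=-\mathcal K(-1,0)$. These numbers lie in $[0,1]$ by Lemma 7.2.

(ii) In the linear case, multiply (3.1) by $\zeta(\xi/R)$, where $\zeta$ is a smooth cutoff equal to $1$ near $0$. Integrate and sum over $i$. The terms at $\tau=0$ and $\tau=\beta_i$ cancel by (3.2). Letting $R\to\infty$ gives $A_1(q_0-q_1)+A_2(q_0-q_2)=0$.

If $a_-\le a\le a_+$, a solution of the linear problem with coefficient $a$ is a subsolution of the nonlinear one. Lemma 7.3 then yields $\pi_+\le A_1/(A_1+A_2)\le\pi_-$. Take $a=a_-$ on one loop and $a=a_+$ on the other, in both orders. The two ratios differ unless $a_+\equiv a_-$.

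(iii) Let $\tilde g\ge g$ be a $C^2$ function on $\partial_i\Omega$. For large $K$, the function $\tilde g(\tau)+K(1-e^{-\xi})$ is a strict supersolution for $0\le\xi\le1$. Hence every bounded subsolution satisfying the boundary condition in the viscosity sense is at most $g$ at $\xi=0$. The symmetric statement holds for supersolutions.

Next, $\eta\log(1+\xi)$ is an unbounded strict supersolution of (7.1). So a bounded subsolution $Z$ of (7.1) on the half-cylinder satisfies
$$\sup_{\xi\ge R}Z=\max_{\xi=R}Z\qquad(R\geq 0). \tag{7.2}$$
This gives comparison, and Perron's method gives the unique bounded continuous solution $V$.

By (7.2), $\max_{\xi=R}V$ and $\min_{\xi=R}V$ are monotone in $R$. A subsequence of the translates $V(R+\cdot,\cdot)$, $R\to\infty$, converges to a solution on the full cylinder. Its maximum and minimum on every circle are the limits of these two quantities. By the strong maximum principle it is constant, so the two limits agree. ∎

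## 8. Proof of Theorem 3.4

**Lemma 8.1.** *For each $d\in\mathbb R$, the equation in $J_i$ has a unique solution $u_i^d\in C^1(\bar J_i)\cap C^2(J_i)$ with $u_i^d(0)=d$ and $u_i^d(h_i)=\bar g_i$. The function*
$$\Delta(d)=(u_0^d)'(0)-\mathcal K\big((u_1^d)'(0),(u_2^d)'(0)\big)$$
*is strictly decreasing and has exactly one zero. In particular, (3.3) has a unique solution.*

*Proof.* By (B2) and Lemma 4.1, $\overline F_i(h,q,r+s)\le\overline F_i(h,q,r)-cs/T_i(h)$ for $s\ge0$. So the equation can be written as $u''=R_i(h,u,u')$. Here $R_i$ is continuous for $h\neq0$, nondecreasing in $u$, and Lipschitz in $(u,u')$ with constant $CT_i(h)$. Also $|R_i(h,0,0)|\le CT_i(h)$. Since $T_i$ is integrable, the initial value problem at $h=0$ has a unique solution on $\bar J_i$.

The difference $z$ of two solutions satisfies $z''=\alpha_1z'+\alpha_0z$, with $\alpha_0\ge0$ and $|\alpha_1|+\alpha_0\le CT_i$. On $J_0$, if $z(0)\ge0$ and $z'(0)\ge0$, this implies
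$$z(0)+cz'(0)\le z(h_0)\le C\big(z(0)+z'(0)\big).$$
Hence exactly one initial slope produces the value $\bar g_0$ at $h_0$. This slope is Lipschitz in $d$ and decreases at least at a fixed linear rate. By reflection, the slopes on $J_1$ and $J_2$ are Lipschitz and increasing in $d$. As $\mathcal K$ is continuous and nondecreasing, the claims follow. ∎

For $\varphi\in C^2$, define
$$\mathcal L^\varepsilon\varphi(x)=-\varepsilon^{-1}b\cdot D\varphi+\inf_{t>0,\,p,\,X}\frac{F(x,p+tD\varphi,X+tD^2\varphi)-F(x,p,X)}{t}.$$
This operator is superadditive and positively homogeneous. The infimum is at least $-\Lambda(|D\varphi|+\|D^2\varphi\|)$. More generally, if $D^2\varphi=Y-e\otimes e$ with $e$ as in (B2), it is at least $\theta|e|^2-\Lambda(|D\varphi|+\|Y\|)$.

If $u\in\mathcal S_\varepsilon$ and $u^*-\varphi_1-\varphi_2$ has a local maximum at $x\in\Omega$, then
$$-\varepsilon^{-1}b\cdot D\varphi_1+F(x,D\varphi_1,D^2\varphi_1)+\mathcal L^\varepsilon\varphi_2\le\lambda C_*\quad\text{at }x. \tag{8.1}$$
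In particular, $\mathcal L^\varepsilon\varphi\le C_0:=2\lambda C_*$ at any local maximum point of $u^*-\varphi$ in $\Omega$.

Near a point of $\Gamma\setminus\{0\}$ or $\partial\Omega$, at level $\bar h$, extend $\tau$ so that $(H,\tau)$ are $C^2$ coordinates. On the curve itself, $b\cdot D\tau=|DH|^2$. For smooth $\varphi(\xi,\tau)$, put $\varphi^\varepsilon=s\,\varphi((H-\bar h)/\sqrt\varepsilon,\tau)$, where $s=1$ or $s=\sqrt\varepsilon$. By (B1) and (B3),
$$\frac\varepsilon s\Big[-\varepsilon^{-1}b\cdot D\varphi^\varepsilon+F(x,D\varphi^\varepsilon,D^2\varphi^\varepsilon)\Big]\to|DH|^2\big[-\varphi_\tau-\Phi(\tau,\varphi_{\xi\xi})\big] \tag{8.2}$$
along any sequence of points whose coordinates $\big((H-\bar h)/\sqrt\varepsilon,\tau\big)$ converge.

**Lemma 8.2.** *We have $\limsup_{J_i\ni h\to h_i}v_i^+(h)\le\bar g_i$.*

*Proof.* Let $U$ be the upper half-relaxed limit of $\mathcal S_\varepsilon$ in the variables $\xi=|H-h_i|/\sqrt\varepsilon$ and $\tau$. By (8.2) with $s=1$, it is a bounded subsolution of the problem in Proposition 3.3(iii), with the boundary condition in the viscosity sense. By the comparison proved there, it lies below the solution of that problem. So for each $\eta>0$ there is $R$ such that, for all small $\varepsilon$ and all $u\in\mathcal S_\varepsilon$,
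$$u^*\le\bar g_i+\eta\quad\text{on }\{x\in\Omega_i\mid|H-h_i|=R\sqrt\varepsilon\}.$$

Let $\omega(t)=K_1(1-e^{-K_2t})$ and $\delta=|h_i|/2$. Choose $K_2$ and then $K_1$ large, independently of $\eta$ and $\varepsilon$. By (B2), we can arrange that $\mathcal L^\varepsilon[\omega(|H-h_i|)]>C_0$ in $\Omega_i\cap\{|H-h_i|\le\delta\}$, and that $\bar g_i+\omega(\delta)\ge C_*$. Then $u^*\le\bar g_i+\eta+\omega(|H-h_i|)$ wherever $R\sqrt\varepsilon\le|H-h_i|\le\delta$ in $\Omega_i$. Let $\varepsilon\to0$ and then $\eta\to0$. ∎

By the Morse lemma, there are $C^2$ coordinates $y$ near the origin in which $H=y_1y_2$. After interchanging them if necessary,
$$b\cdot Dy_1=\jmath\,y_1,\qquad b\cdot Dy_2=-\jmath\,y_2,\qquad \jmath:=\det Dy\ge c>0 .$$
The next barrier absorbs bounded error terms, and its size in the layer is $o(\sqrt\varepsilon)$.

**Lemma 8.3.** *There are $\delta_0>0$ and, for all small $\varepsilon$, $C^2$ functions $W^\varepsilon$ such that*
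$$\mathcal L^\varepsilon W^\varepsilon\ge1,\qquad|W^\varepsilon|\le C(\varepsilon+H^2)^{3/4}\qquad\text{on }\overline{\Omega(\delta_0)} .$$

*Proof.* Let $S=R\varepsilon+y_1^2$, where $R\ge1$, and let $\psi=-\log S$. Then
$$-b\cdot D\psi=\frac{2\jmath y_1^2}S,\qquad D^2\psi=\Big(-\frac2S+\frac{4y_1^2}{S^2}\Big)Dy_1\otimes Dy_1-\frac{2y_1}SD^2y_1 .$$
Choose $r$ so that $\overline B_{2r}$ lies in the chart and in the neighborhood from (B2). There,
$$\mathcal L^\varepsilon[\varepsilon\psi]\ge c\,\frac{y_1^2+\varepsilon}S-\frac CR\,\frac{y_1^2}S-C\sqrt\varepsilon\ge c_1>0,$$
once $R$ is fixed large and $\varepsilon$ is small.

Let $\zeta$ be a smooth cutoff supported in $B_{2r}$ and equal to $1$ on $B_r$. We have $S\ge c(\varepsilon+H^2)$ on $B_{2r}$. Also $b\cdot D\psi$, $\varepsilon D(\zeta\psi)$ and $\varepsilon D^2(\zeta\psi)$ are bounded. Therefore
$$\mathcal L^\varepsilon[\varepsilon\zeta\psi]\ge-C\big(1+|\log(\varepsilon+H^2)|\big)\quad\text{outside }B_r .$$
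On the other hand, (B2) gives
$$\mathcal L^\varepsilon\big[-(\varepsilon+H^2)^{3/4}\big]\ge\tfrac34\theta|DH|^2(\varepsilon+H^2)^{-1/4}-C(\varepsilon+H^2)^{1/4}.$$
Outside $B_r$ we have $|DH|\ge c$, so the negative power dominates the logarithm when $\varepsilon$ and $\delta_0$ are small. The function $W^\varepsilon=\frac2{c_1}\big(\varepsilon\zeta\psi-(\varepsilon+H^2)^{3/4}\big)$ has the required properties. ∎

**Proposition 8.4.** *Let $d=\max_\Gamma v^+$, $q\in\mathbb R^3$ and $\eta>0$. Suppose that $v_i^+(h)\le d+q_ih-\eta|h|$ for all $i\in\mathcal I_0$ and all $h\in J_i$ near $0$. Then $q_0\ge\mathcal K(q_1,q_2)$.*

*Proof. Step 1: rescaling.* Choose $\varepsilon_k\to0$, $u_k\in\mathcal S_{\varepsilon_k}$ and points converging to a point of $\Gamma$ along which $u_k\to d$. We write $\varepsilon=\varepsilon_k$ and $\xi=H/\sqrt\varepsilon$.

Let $\ell=q_iH$ on $\overline\Omega_i$. Fix $\kappa>0$ so large that $\mathcal L^\varepsilon[q_iH]+\kappa>C_0$ for each $i$. This is possible because $b\cdot DH=0$. For a small fixed $\delta$, put
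$$m_k=\max_{\overline{\Omega(\delta)}}\big(u_k^*-\kappa W^\varepsilon-\ell\big).$$
Then $\liminf m_k\ge d$. On $\partial\Omega(\delta)$, the upper limit of the maximized function is at most $d-\eta\delta+C\kappa\delta^{3/2}<d$. By the choice of $\kappa$, there is no local maximum in $\Omega(\delta)\setminus\Gamma$. So for large $k$ the maximum is attained at some $\hat x_k\in\Gamma$. The functions
$$U^k=\big(u_k^*-\kappa W^\varepsilon-m_k\big)/\sqrt\varepsilon$$
thus satisfy $U^k\le\ell/\sqrt\varepsilon$ and $U^k(\hat x_k)=0$.

For $i=1,2$ and $0<\tau<\beta_i$, let $U_i(\xi,\tau)$ be the upper half-relaxed limit of $U^k$ in the variables $(\xi,\tau)$ along the $i$-th loop. Extend $U_i$ to the closed strip by taking upper limits. Then $U_i\le\ell_i^q$. By (8.1) with $\varphi_2=\kappa W^\varepsilon$ and (8.2) with $s=\sqrt\varepsilon$, each $U_i$ is a subsolution of (3.1).

*Step 2: passage through the saddle.* The outgoing branches of $\Gamma$ lie on $\{y_2=0\}$, and the incoming ones lie on $\{y_1=0\}$. Fix $i\in\{1,2\}$ and $\xi_0\in\mathbb R$.

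Orbits with $H<0$ that arrive along loop $i$ leave along loop $i$. Those with $H>0$ leave along loop $3-i$. Accordingly, put $j=i$ if $\xi_0<0$ and $j=3-i$ if $\xi_0>0$. If $\xi_0=0$, let $j$ take both values.

Let $\mu$ be a real number larger than $U_j(\xi_0,0)$ for each such $j$. Choose $\rho,\tau_1>0$ so that $U_j<\mu$ on $[\xi_0-\rho,\xi_0+\rho]\times[0,\tau_1]$. If $\xi_0\ne0$, require also $\rho<|\xi_0|$. Fix a small $r_0$, and for small $r_1<r_0$ consider
$$Q_k=\{|y_1|<r_1,\ |y_2|<r_0,\ |\xi-\xi_0|<\rho\}.$$
If $\xi_0\ne0$, keep only the part in the sector between the incoming branch of loop $i$ and the outgoing branch of loop $j$. Set
$$\Psi=\mu+K(\xi-\xi_0)^2+A(y_2^2-y_1^2+r_1^2).$$

The functions $U^k$ are bounded above on $\overline Q_k$, uniformly in $k$ and $r_1$. We may therefore choose $K$ and then $A$, independently of $r_1$, so that $U^k\le\Psi$ on the sides $|\xi-\xi_0|=\rho$ and $|y_2|=r_0$. As $k\to\infty$, the side $|y_1|=r_1$ shrinks to points of the outgoing branches $j$. These points have $\tau\le\tau_1$ when $r_1$ is small. So $U^k\le\mu\le\Psi$ on that side for large $k$.

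Since $|DH|\le C|y|$, we have in $Q_k$, after enlarging $A$,
$$\mathcal L^\varepsilon[\sqrt\varepsilon\,\Psi]\ge\varepsilon^{-1/2}\big(2A\jmath|y|^2-2\Lambda K|DH|^2\big)-C(A+K)\ge-C(A+K).$$
Take $\kappa_1>C_0+C(A+K)$. Then $U^k-\Psi-\kappa_1W^\varepsilon/\sqrt\varepsilon$ has no local maximum in $Q_k$. By Lemma 8.3, $W^\varepsilon/\sqrt\varepsilon\to0$ uniformly on $\overline Q_k$. It follows that
$$U^k\le\Psi+o(1)\quad\text{on }Q_k. \tag{8.3}$$

Let $k\to\infty$ and then $r_1\to0$. At points of the incoming branch of loop $i$ with $|y_2|<r_0$, we obtain
$$U_i(\xi,\tau)\le\mu+K(\xi-\xi_0)^2+Ay_2^2\qquad(|\xi-\xi_0|<\rho).$$
Hence $U_i(\xi_0,\beta_i)\le\mu$. For $\xi_0\neq0$ this proves (3.2) with $\le$, so $U$ is a subsolution of the node problem.

*Step 3: the limit is not trivial.* Along a subsequence, $\hat x_k\to\hat x\in\Gamma$. If $\hat x\ne0$, then $U_i(0,\tau)\geq0$ at the corresponding $i$ and $\tau\in(0,\beta_i)$. If $\hat x=0$, apply (8.3) at $\hat x_k$ with $\xi_0=0$. This gives $0\le\mu+Ar_1^2$ for all small $r_1$ and all $\mu>\max_jU_j(0,0)$, so $\max_jU_j(0,0)\ge0$. In both cases Lemma 7.3 applies, and $q_0\ge\mathcal K(q_1,q_2)$. ∎

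*Proof of Theorem 3.4.* Let $d_*$ be the zero of $\Delta$, so that $u=u^{d_*}$ solves (3.3). Put $d=\max_\Gamma v^+$.

For any $d'\ge d$, the upper limit of $v_i^+-u_i^{d'}$ is nonpositive at both ends of $J_i$. This follows from upper semicontinuity at $0$ and from Lemma 8.2 at $h_i$. By Proposition 5.1(i), with $u_i^{d'}$ as test function, there is no positive interior maximum. Hence
$$v_i^+\le u_i^{d'}\quad\text{in }J_i\qquad(d'\ge d). \tag{8.4}$$

For $\eta>0$, set $q_0=(u_0^d)'(0)+2\eta$ and $q_i=(u_i^d)'(0)-2\eta$ for $i=1,2$. By (8.4) with $d'=d$, the hypothesis of Proposition 8.4 holds. Therefore $\Delta(d)+4\eta\ge0$. Since $\eta$ is arbitrary and $\Delta$ is strictly decreasing, $d\le d_*$. Now (8.4) with $d'=d_*$ gives $v^+\le u\circ H$ in $\Omega$.

Finally, replace $F(x,p,X)$ by $-F(x,-p,-X)$ and $g$ by $-g$. The assumptions are preserved, with $a_+$ and $a_-$ interchanged. The solutions of (P$^\varepsilon$), of the cell problems and of (3.3) all change sign. The inequality just proved becomes $v^-\ge u\circ H$. Thus $v^+=v^-=u\circ H$ in $\Omega$, and $\mathcal S_\varepsilon\to u\circ H$. ∎
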